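# Markov properties of Gaussian vector fields with differential constraints

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the weak Markov property of stationary $\mathbb R^n$-valued Gaussian fields on $\mathbb R^d$, $d\ge2$, whose spectral density may be a singular matrix. The class considered contains all rational spectral densities. The failure of the Markov property for a domain $D$ is measured by the rank $\delta(D)$ of the conditional covariance between its interior and exterior, given a neighborhood of its boundary.

For isotropic fields, for planar fields and, more generally, for constraints of constant complex rank, we prove a dichotomy: either $\delta(D)=\infty$ for all smooth bounded domains, or $\delta(D)=\sum_p r_p\beta_p(D)$, where $\beta_p(D)$ are the Betti numbers of $D$ and $r_p$ are explicit integers. Such a field is Markov for all bounded open sets if and only if its precision is a differential operator with polynomial coefficients. Despite stationarity, constant coefficients do not suffice. As an application, we construct an isotropic field on $\mathbb R^3$ with exponentially decaying correlations which is Markov for every ball and for no solid torus.

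## 1. Introduction

### 1.1. Background and motivation

A random field is Markov if its values inside and outside a domain are independent given its values near the boundary. For Gaussian fields, this property is the source of the sparse precision matrices used in the SPDE approach to spatial statistics [16]. That approach rests on a classical theorem: under a growth condition, a stationary scalar field with spectral density $f$ is Markov if and only if $1/f$ is a polynomial. See Molchan [18], Pitt [21] and Rozanov [23], and [15, 13] for versions with entire functions. The shape of the domain plays no role in this criterion.

Kirchner and Willems [11] extended the link between Markov behavior and locality of the precision operator to processes with values in a Hilbert space. They showed that locality is necessary for the weak Markov property in time, and sufficient under an additional duality condition. Criteria for multicomponent fields on $\mathbb R^d$ were given by Rozanov [22] for minimal fields and by Ekhaguere [5] for a class motivated by quantum field theory. Wong and Zakai [24] studied Markov properties of isotropic random currents.

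Many vector and tensor fields satisfy a differential constraint
$$R(\partial)X=0 .$$
Examples are incompressible flows, gradients, magnetic fields and equilibrium stresses; see [9, 2] for statistical applications. The spectral density of such a field is nowhere invertible, and its precision is defined only on solutions of the constraint. These cannot be localized by cutoff functions, so the usual passage from locality to differential operators is unavailable. To our knowledge, no general characterization of the Markov property has been given in this situation.

### 1.2. Contributions

Let $N$ be a potential for $R$, as $\operatorname{curl}$ is for $\operatorname{div}$, and let $Q$ be the precision expressed in terms of potentials. We show that the classical criterion splits into three inequivalent ones.

| $X$ is weakly Markov for all | if and only if |
|---|---|
| half-spaces | $Q$ is a differential operator |
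| bounded convex open sets | moreover $Q=TN$, where $T$ has constant coefficients |
| bounded open sets | moreover $Q=N^*PN$, where $P$ has polynomial coefficients |

The first two lines hold for arbitrary constraints and need no duality condition, see Theorem 3.5. The third holds if $R$ has constant rank outside a finite subset of $\mathbb C^d$. This rank condition is automatic for isotropic fields of any tensor type and for all planar fields.

The main result is Theorem 3.6. Under the rank condition, it gives the exact number of scalar observations that must be added to the boundary data to make interior and exterior independent. When finite, this number is a fixed linear combination of the Betti numbers of the domain. In Example 6.3 it equals $26\,\beta_1(D)$.

Example 6.4 shows that the third line is false without the rank condition. In that generality we reduce the Markov property to a question about smooth compactly supported solutions of the constraint, but we do not give an algebraic criterion.

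Several ideas come from earlier work. The use of the Cameron–Martin space follows [21, 14], and the map $J$ in Subsection 4.3 corresponds to Rozanov's dual field [23]. Lemma A.3 is an application of standard $D$-module arguments; related reductions to de Rham complexes appear in [10, 1]. The complex constant rank condition is studied in [8]. Linking numbers are known to obstruct locality of commutators in quantum field theory [3], and Theorem 3.6 exhibits a similar effect for conditional independence.

### 1.3. Outline

Section 2 fixes notation and recalls facts on systems with constant coefficients. Section 3 defines the Markov properties and states the main results, which are proved in Sections 4 and 5. Section 6 contains examples. Three auxiliary results are postponed to Appendix A.

## 2. Preliminaries

### 2.1. Notation

Throughout, $d\ge2$ and $\mathcal A:=\mathbb R[\partial_1,\dots,\partial_d]$. A matrix $B$ over $\mathcal A$ has the symbol $\hat B(\xi):=B(i\xi)$ and the formal adjoint $B^*:=B(-\partial)^\top$. Its rows generate the $\mathcal A$-module $\operatorname{row}B$. Dimensions of modules are taken over $\mathbb R$.

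We write $\mathcal D(U):=C_c^\infty(U;\mathbb R)$, denote the $L^2$ pairing by $\langle\cdot,\cdot\rangle$, and use the unitary Fourier transform. A function $g$ is *tempered* if $(1+|\xi|)^{-m}g$ is integrable for some $m$. The Moore–Penrose inverse of a matrix $f$ is $f^+$.

For open $D\subseteq\mathbb R^d$ we set $D^e:=\mathbb R^d\setminus\overline D$ and $\beta_p(D):=\dim H_p(D;\mathbb R)$. A *smooth domain* is the interior of a nonempty compact smooth $d$-dimensional submanifold of $\mathbb R^d$ with boundary. It need not be connected.

The rank of a bilinear form is the supremum of the sizes of its nonzero minors. Equivalently, it is the codimension of its left or right kernel.

### 2.2. Systems with constant coefficients

Matrices $(R,N)$ over $\mathcal A$ form an *exact pair* if the columns of $N$ generate the kernel of $R$ and the rows of $R$ generate the left kernel of $N$.

**Theorem 2.1** (Ehrenpreis, Malgrange, Palamodov; see [17, 20]). *If $U$ is open and convex, then the $\mathcal A$-module $C^\infty(U)$ is injective and $\mathcal D(U)$ is flat. In particular, for an exact pair, every solution of $Ru=0$ in either space has the form $u=N\phi$ with $\phi$ in the same space.*

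For a finite-dimensional $\mathcal A$-module $L$, let $\partial_L$ denote the tuple of commuting endomorphisms by which $\partial_1,\dots,\partial_d$ act.

**Lemma 2.2.** *Let $U\neq\emptyset$ be open and connected.*

(a) *If $\dim L<\infty$, the $\mathcal A$-linear maps $L\to\mathcal D'(U)$ are the maps $\ell\mapsto\lambda(e^{x\cdot\partial_L}\ell)$ with $\lambda\in L^*$.*

(b) *Let $N,Q$ be matrices over $\mathcal A$ with $k$ columns, and set*
$$L:=(\operatorname{row}N+\operatorname{row}Q)/\operatorname{row}N,\qquad \mathcal N(U):=\{Q\psi:\psi\in C^\infty(U)^k,\ N\psi=0\}.$$
*Then $\dim\mathcal N(\mathbb R^d)|_U=\dim L$. If this number is finite, then $\mathcal N(U)=\mathcal N(\mathbb R^d)|_U$, and these functions are analytic.*

*Proof.* (a) A linear map $h:L\to\mathcal D'(U)$ is an $L^*$-valued distribution. It is $\mathcal A$-linear exactly when $h\circ e^{-x\cdot\partial_L}$ has zero gradient.

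(b) A solution $\psi$ is the same as a homomorphism $\mathcal A^{1\times k}/\operatorname{row}N\to C^\infty(U)$, and $Q\psi$ records its restriction to $L$. By injectivity, every homomorphism $L\to C^\infty(\mathbb R^d)$ is such a restriction. If $\dim L<\infty$, the claims follow from (a). Otherwise the support of $L$ contains infinitely many maximal ideals. Then $L$ has quotients of arbitrarily large finite dimension, and we apply (a) to these. ∎

## 3. Markov properties for constrained Gaussian fields

### 3.1. Setting

Let $X=(X(\varphi))_{\varphi\in\mathcal D(\mathbb R^d)^n}$ be a centered generalized Gaussian field with
$$\mathbb E[X(\varphi)X(\psi)]=\int\hat\varphi^*f\hat\psi\,d\xi .$$
The spectral density $f$ is tempered and positive semidefinite, and $f(-\xi)=\overline{f(\xi)}$. The following assumption is in force throughout.

**Assumption 3.1.**

(i) There is a matrix $R$ over $\mathcal A$ with $\operatorname{ran}f(\xi)=\ker\hat R(\xi)$ for almost all $\xi$.

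(ii) The function $|\hat a|^2f^+$ is tempered for some $a\in\mathcal A\setminus\{0\}$.

Part (i) says that all degeneracies of $X$ come from differential constraints. Part (ii) excludes fields of infinite order. Both hold for every rational $f$, and they persist when $f$ is multiplied by $(\kappa^2+|\xi|^2)^{-\alpha}$.

Choose $N\in\mathcal A^{n\times k}$ whose columns generate $\ker R$, and add rows to $R$ so that $(R,N)$ is an exact pair. Then $\operatorname{ran}f=\operatorname{ran}\hat N=\ker\hat R$ almost everywhere, and $\operatorname{row}R$ consists of all rows $g$ with $\hat gf=0$. We define
$$q:=\hat N^*f^+\hat N,\qquad \mathcal S(U):=\{u\in\mathcal D(U)^n:Ru=0\}.$$
If $q$ is a polynomial, then $q=\hat Q$ for a unique $Q=Q^*\in\mathcal A^{k\times k}$.

For some results we also need the following.

**Assumption 3.2.** The rank of $R(\zeta)$ is constant for $\zeta$ outside a finite subset of $\mathbb C^d$.

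We call $X$ *isotropic* if for each $g\in SO(d)$ there is an invertible real matrix $\rho_g$ with $f(g\xi)=\rho_gf(\xi)\rho_g^\top$. By Lemma A.2, Assumption 3.2 holds whenever $X$ is isotropic or $d=2$.

The Cameron–Martin space $\mathcal H$ consists of the real distributions $u$ with $\hat u\in f^{1/2}L^2$. Its inner product is the precision form
$$\mathcal E(u,v):=\int\hat u^*f^+\hat v\,d\xi .$$
The map $Z\mapsto\mathbb E[ZX(\cdot)]$ is unitary from the closed linear span of $X$ onto $\mathcal H$. Every $u\in\mathcal H$ satisfies $Ru=0$, and its mollifications converge to it in $\mathcal H$. For subspaces $V,W\subseteq\mathcal H$, we write $\operatorname{rk}(V,W)$ for the rank of $\mathcal E$ on $V\times W$.

### 3.2. Weak Markov property and Markov defect

Let $\mathcal F(U):=\sigma(X(\varphi):\varphi\in\mathcal D(U)^n)$. Given an open set $D$, let $\Gamma_\varepsilon$ be the open $\varepsilon$-neighborhood of $\partial D$.

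**Definition 3.3.** Let $\delta_\varepsilon(D)$ be the rank of
$$(\varphi,\psi)\mapsto\operatorname{Cov}\big(X(\varphi),X(\psi)\mid\mathcal F(\Gamma_\varepsilon)\big),\qquad\varphi\in\mathcal D(D)^n,\ \psi\in\mathcal D(D^e)^n .$$
The *Markov defect* of $D$ is $\delta(D):=\sup_{\varepsilon>0}\delta_\varepsilon(D)$. The field is *weakly Markov for $D$* if $\delta(D)=0$, that is, if $\mathcal F(D)$ and $\mathcal F(D^e)$ are conditionally independent given $\mathcal F(\Gamma_\varepsilon)$ for every $\varepsilon>0$.

It is equivalent to require this only for small $\varepsilon$, by [11, Lemma B.2(c)]. For a space–time field and the half-spaces $\{t<s\}$, we recover the weak Markov property in time of [11, Definition 3.5, Remark 3.7].

The number $\delta_\varepsilon(D)$ is the least number of further linear observations of $X$ needed for conditional independence. Indeed, each observation changes the conditional covariance by a form of rank at most one, and the canonical variables on one side suffice.

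Let $\mathcal H_0^\varepsilon$ consist of the elements of $\mathcal H$ that vanish on $\Gamma_\varepsilon$. Let $\mathcal H_-^\varepsilon$ and $\mathcal H_+^\varepsilon$ be its subspaces of elements that also vanish on $D^e$ and on $D$, respectively.

**Lemma 3.4.** *For every open $D$,*
$$\delta_\varepsilon(D)=\operatorname{rk}(\mathcal H_-^\varepsilon,\mathcal H_+^\varepsilon)+\dim\big(\mathcal H_0^\varepsilon\ominus(\mathcal H_-^\varepsilon+\mathcal H_+^\varepsilon)\big).$$
*In particular, if $V_-,V_+\subseteq\mathcal H$ consist of elements with compact support in $D$ and $D^e$, respectively, then*
$$\operatorname{rk}(V_-,V_+)\le\delta(D).\tag{3.1}$$

*Proof.* The conditional covariance is the inner product of the projections of $X(\varphi)$ and $X(\psi)$ onto $\mathcal H_0^\varepsilon$. These projections generate closed subspaces $L_-$ and $L_+$, whose orthogonal complements in $\mathcal H_0^\varepsilon$ are $\mathcal H_+^\varepsilon$ and $\mathcal H_-^\varepsilon$.

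By Halmos' theorem [7], $\mathcal H_0^\varepsilon$ is the orthogonal sum of the four intersections $L_-\cap L_+,\dots,L_-^\perp\cap L_+^\perp$ and a space $K\oplus K$. On the latter, the projections onto $L_-$ and $L_+$ are $\left(\begin{smallmatrix}1&0\\0&0\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}c^2&cs\\cs&s^2\end{smallmatrix}\right)$, where $c,s$ are positive and injective with $c^2+s^2=1$. Hence
$$\operatorname{rk}(L_-,L_+)=\dim(L_-\cap L_+)+\dim K.$$
Since $\mathcal H_-^\varepsilon\cap\mathcal H_+^\varepsilon=\{0\}$, we likewise get $\operatorname{rk}(\mathcal H_-^\varepsilon,\mathcal H_+^\varepsilon)=\dim K$. For (3.1), note that finitely many elements of $V_\pm$ lie in $\mathcal H_\pm^\varepsilon$ for small $\varepsilon$. ∎

### 3.3. Main results

Suppose that $q=\hat Q$ is a polynomial. Set $M:=\operatorname{row}N+\operatorname{row}Q$ and
$$\theta:\operatorname{row}N^*\to M,\qquad gN^*\mapsto gQ .$$
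This map is well defined because $\hat Q=\hat N^*f^+\hat N$. We define
$$r_0=r_{d-1}:=\dim(M/\operatorname{row}N),$$
$$r_p:=\operatorname{rank}_{\mathbb R}\big[\theta^*:\operatorname{Ext}^p_{\mathcal A}(M,\mathcal A)\to\operatorname{Ext}^p_{\mathcal A}(\operatorname{row}N^*,\mathcal A)\big],\qquad1\le p\le d-2 .$$

**Theorem 3.5.** *Let Assumption 3.1 hold.*

(a) *$X$ is weakly Markov for every open half-space if and only if $q$ is a polynomial.*

(b) *If $q$ is not a polynomial, then $\delta(D)=\infty$ for every nonempty bounded open $D$.*

(c) *If $q$ is a polynomial, then $\delta(D)=\operatorname{rk}(\mathcal S(D),\mathcal S(D^e))$ for every bounded open $D$. If $D$ is also nonempty and convex, then $\delta(D)=r_0$.*

*In particular, $X$ is weakly Markov for one, or equivalently for every, nonempty bounded convex open set if and only if $q=\hat Q$ with $Q=TN$ for a matrix $T$ over $\mathcal A$.*

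**Theorem 3.6.** *Let Assumptions 3.1 and 3.2 hold and let $q$ be a polynomial. Then $r_0,\dots,r_{d-1}$ are finite, and every smooth domain $D$ satisfies*
$$\delta(D)=\sum_{p=0}^{d-1}r_p\,\beta_p(D).$$

**Corollary 3.7.** *Under Assumptions 3.1 and 3.2, the following are equivalent.*

(i) *$X$ is weakly Markov for every bounded open set.*

(ii) *$X$ is weakly Markov for one smooth domain with $\beta_p>0$ for $1\le p\le d-2$, such as a disk in $\mathbb R^2$ or a solid torus in $\mathbb R^3$.*

(iii) *$q$ is a polynomial and $r_0=\dots=r_{d-1}=0$.*

(iv) *$q=\hat Q$ and $Q=N^*PN$ for a differential operator $P$ with polynomial coefficients. That is, $\mathcal E(u,v)=\langle u,Pv\rangle$ on $\mathcal S(\mathbb R^d)$.*

If $f$ is invertible, we can take $N=I$, and all these criteria reduce to the classical condition that $f^{-1}$ is a polynomial.

## 4. Arbitrary constraints; proof of Theorem 3.5

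Call $a\in\mathcal A\setminus\{0\}$ *admissible* if $|\hat a|^2q$ is tempered. Such an $a$ exists by Assumption 3.1(ii). For admissible $a$ we have $aN\mathcal D(\mathbb R^d)^k\subseteq\mathcal H$ and
$$\mathcal E(aN\phi,aN\psi)=\langle\phi,\kappa_a*\psi\rangle,\qquad\hat\kappa_a=(2\pi)^{-d/2}|\hat a|^2q.\tag{4.1}$$

### 4.1. Finite defect forces a polynomial precision

*Proof of Theorem 3.5(b).* Suppose that $\delta(D)<\infty$, and let $a$ be admissible.

**Step 1: $|\hat a|^2q$ is a polynomial.** By (3.1) and (4.1), the functions $(\kappa_a*\psi)|_D$ with $\psi\in\mathcal D(D^e)^k$ form a finite-dimensional $\mathcal A$-module. Its annihilator $\mathfrak a$ has finite codimension, and $\mathfrak a\kappa_a=0$ on $D-D^e$.

This set equals $\mathbb R^d\setminus\{0\}$: given $z\ne0$, any $x\in D$ which nearly minimizes $x\cdot z$ has $x-z\in D^e$. It is connected since $d\ge2$. By Lemma 2.2(a), $\kappa_a$ agrees there with a smooth function $e$ on $\mathbb R^d$ satisfying $\mathfrak ae=0$.

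Thus $\kappa_a-e$ is supported at the origin, and $\hat e$ differs from $\hat\kappa_a$ by a polynomial. So $\hat e$ is a locally integrable function whose product with a nonzero polynomial vanishes. Hence $e=0$, and $|\hat a|^2q=\hat Q_a$ for a matrix $Q_a$ over $\mathcal A$.

**Step 2: $\overline{\hat a}\,q$ is a polynomial.** Let $\chi\in\mathcal D(\mathbb R^d)$ equal one near $\overline D$. If $\psi\in C^\infty(\mathbb R^d)^k$ and $aN\psi=0$, then $v:=aN(\chi\psi)$ has compact support in $D^e$, and
$$\mathcal E(aN\phi,v)=\langle\phi,Q_a\psi\rangle,\qquad\phi\in\mathcal D(D)^k.$$
By (3.1) and Lemma 2.2(b), the module $(\operatorname{row}aN+\operatorname{row}Q_a)/\operatorname{row}aN$ is finite-dimensional. It is therefore annihilated by nonzero $g_1\in\mathbb R[\partial_1]$ and $g_2\in\mathbb R[\partial_2]$. So $a$ divides the entries of $g_1Q_a$ and $g_2Q_a$. As $g_1$ and $g_2$ are coprime, $a$ divides those of $Q_a$.

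**Step 3: Conclusion.** By Step 1, $q$ is rational. Let $s$ be its least common denominator, normalized as in Lemma A.1. Suppose that $\partial s/\partial\xi_j\ne0$ for some $j$. Since $s$ is real and even, $i\,\partial s/\partial\xi_j$ is the symbol of some $a\in\mathcal A$, and Lemma A.1 shows that $a$ is admissible. By Step 2, $s$ divides $\partial s/\partial\xi_j$, which is impossible. Hence $s$ is constant. ∎

### 4.2. Half-spaces

We use coordinates $x=(t,y)\in\mathbb R\times\mathbb R^{d-1}$ and $\xi=(\omega,\eta)$.

*Proof of Theorem 3.5(a).* **Necessity.** By (3.1) and (4.1), $\kappa_a$ is supported at the origin, so $q$ is rational. Write $q=Y/s$ as in Lemma A.1, and suppose that $s$ has degree $\nu\ge1$. After a rotation,
$$s=c\prod_{j=1}^\nu(\omega-\omega_j(\eta)),$$
where $c\neq0$ is a constant and the roots $\omega_j$ are locally bounded.

Let $\phi=\phi_1(t)\phi_2(y)$ be real, with $\phi_1\in\mathcal D(\mathbb R)^k$ and with $\hat\phi_2$ bounded and compactly supported. For $L>0$ set
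$$\mu(\omega,\eta):=\prod_{j=1}^\nu\big(1-e^{-iL(\omega-\omega_j(\eta))}\big).$$
Both $\mu$ and $\mu/s$ are bounded on $\mathbb R\times\operatorname{supp}\hat\phi_2$. Moreover $\mu(-\xi)=\overline{\mu(\xi)}$, because $s$ is real and even. Hence $\mu\hat N\hat\phi=\hat w$ for some $w\in\mathcal H$.

Expanding the product shows that $w$ is $N\phi$ plus terms whose $t$-support lies in that of $\phi_1$ shifted by $L,\dots,\nu L$. For large $L$ a slab separates $N\phi$ from these terms. Lemma 3.4 gives $\mathcal H_0^\varepsilon=\mathcal H_-^\varepsilon\oplus\mathcal H_+^\varepsilon$ for this slab, so $N\phi\in\mathcal H$. In particular, $q$ is locally integrable.

Let $\psi=\psi_1\psi_2$ be of the same form. By Lemma 3.4 again, $\mathcal E(N\phi,N\psi)=0$ whenever $\phi_1$ and $\psi_1$ are supported in disjoint compact intervals. The products $\overline{\hat\phi_2}\hat\psi_2$ span all bounded compactly supported functions $h$. For each such $h$, the tempered function $\omega\mapsto\int q(\omega,\eta)h(\eta)\,d\eta$ therefore has its inverse Fourier transform supported at zero. It is thus a polynomial, of degree at most $\deg Y$.

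Differentiating at large $\omega$ gives $\partial_\omega^{\deg Y+1}q=0$. Then $s$ does not depend on $\omega$, a contradiction.

**Sufficiency.** Let $q=\hat Q$ and, without loss of generality, $D=\{t<0\}$. Over the principal ideal domain $\mathbb R(\partial_y)[\partial_t]$, the image of $N$ is the kernel of $R$ and hence a direct summand. Lifting a projection onto it through $N$ and clearing denominators, we find a matrix $N^-$ over $\mathcal A$ and a nonzero $b\in\mathbb R[\partial_y]$ with $NN^-N=bN$. Consequently $bw=NN^-w$ for all $w\in\mathcal H$.

The density $f=\hat N\hat Q^+\hat N^*$ is rational and locally integrable. So for almost all $\eta$ the function $f(\cdot,\eta)$ has no real poles, and
$$C(\eta):=\sup_\omega\,(1+|\omega|)^{-m}\|f(\omega,\eta)\|<\infty$$
for a fixed $m$. Let $\Lambda_j$ be the set where $|\eta|$, $C(\eta)$ and $1/|\hat b(\eta)|$ are at most $j$.

Let $K_j$ be the Fourier multiplier $\mathbf 1_{\Lambda_j}(\eta)$ followed by mollification in $t$ with radius $\varepsilon/(2j)$. These operators are contractions of $\mathcal H$ and tend strongly to the identity. By the spectral theorem, bounded multipliers in $\eta$ preserve every closed subspace that is invariant under translations in $y$. In particular, they preserve $\mathcal H_0^\varepsilon$.

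Let $w\in\mathcal H_0^\varepsilon$. Since $|\hat w|^2\le\|f\|\,\hat w^*f^+\hat w$, we have $K_jw=bw_j$, where $w_j\in\mathcal H$ lies in all $L^2$-Sobolev spaces and vanishes for $|t|<\varepsilon/2$. Put $\phi_\pm:=\mathbf 1_{\{\pm t>0\}}N^-w_j$. Then
$$K_jw=N\phi_-+N\phi_+,\qquad N\phi_\pm\in\mathcal H,\qquad\mathcal E(N\phi_-,N\phi_+)=\langle\phi_-,Q\phi_+\rangle=0 .$$
Thus $\|\mathbf 1_DK_jw\|_{\mathcal H}\le\|w\|_{\mathcal H}$. By weak compactness, $\mathbf 1_Dw\in\mathcal H$ with the same bound.

So $w\mapsto\mathbf 1_Dw$ is a contractive projection of $\mathcal H_0^\varepsilon$ with range $\mathcal H_-^\varepsilon$ and kernel $\mathcal H_+^\varepsilon$. A contractive projection is orthogonal, and Lemma 3.4 gives $\delta_\varepsilon(D)=0$. ∎

### 4.3. Reduction to compactly supported solutions

Let $q=\hat Q$. Then $\mathcal S(\mathbb R^d)=N\mathcal D(\mathbb R^d)^k\subseteq\mathcal H$. For $v\in\mathcal H$ define $Jv$ by $\widehat{Jv}:=\hat N^*f^+\hat v$, which is tempered by the Cauchy–Schwarz inequality. For test functions $\phi,\psi$ we have
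$$\mathcal E(N\phi,v)=\langle\phi,Jv\rangle,\qquad JN\psi=Q\psi.\tag{4.2}$$

Set $N':=\binom NQ$, and let the rows of $R'$ generate its left kernel. Then $R'(v,Jv)=0$ for all $v\in\mathcal H$, because $\hat v\in\operatorname{ran}\hat N$ almost everywhere.

Moreover, $(R',N')$ is an exact pair. To see this, let $(u,z)\in\ker R'$. Then $(u,z)=N'g$ for a vector $g$ over the fraction field of $\mathcal A$. Hence $Ru=0$, so $u=Nh$ with $h\in\mathcal A^k$. Now $N(g-h)=0$ implies $Q(g-h)=0$, so $z=Qh$.

*Proof of Theorem 3.5(c).* Let $\varrho:=\operatorname{rk}(\mathcal S(D),\mathcal S(D^e))$. By (3.1), $\varrho\le\delta(D)$. For the converse we may assume $\varrho<\infty$.

Fix an open ball $B\supset\overline D$ and a cutoff $\chi$ equal to one on $B$. Let $v$ be a mollification, with radius less than $\varepsilon$, of an element of $\mathcal H_+^\varepsilon$. By Theorem 2.1, $(v,Jv)=N'\psi$ with $\psi\in C^\infty(\mathbb R^d)^k$. Then $\tilde v:=N(\chi\psi)$ lies in $\mathcal S(D^e)$, and $J\tilde v=Jv$ on $B$. Since $\mathcal S(D)\subseteq N\mathcal D(B)^k$, (4.2) gives $\mathcal E(u,v)=\mathcal E(u,\tilde v)$ for all $u\in\mathcal S(D)$.

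Such mollifications of elements of $\mathcal H_-^\varepsilon$ lie in $\mathcal S(D)$. Letting the radius tend to zero, we obtain
$$\operatorname{rk}(\mathcal H_-^\varepsilon,\mathcal H_+^\varepsilon)\le\varrho\qquad\text{for all }\varepsilon>0.$$

In particular, the product of the orthogonal projections onto $\mathcal H_\pm^{\varepsilon/2}$ has finite rank and attains its norm. This norm is less than one, as the two spaces intersect trivially. Their sum is therefore closed.

Let $w\in\mathcal H_0^\varepsilon$. Every mollification $w'$ with radius less than $\varepsilon/2$ lies in this sum, since $\mathbf 1_Dw'\in\mathcal S(D)$. Hence so does $w$. Its two summands must be $\mathbf 1_Dw$ and $\mathbf 1_{D^e}w$, which lie in $\mathcal H_\pm^\varepsilon$. Lemma 3.4 now gives $\delta_\varepsilon(D)\le\varrho$.

If $D$ is convex, then $\mathcal S(D)=N\mathcal D(D)^k$. By (4.2), $\varrho$ is the dimension of $\{Jv|_D:v\in\mathcal S(D^e)\}$. This space lies in $\mathcal N(D)$, and the choice $v=N(\chi\psi)$ shows that it contains $\mathcal N(\mathbb R^d)|_D$. Lemma 2.2(b) gives $\varrho=r_0$. ∎

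## 5. Constant rank constraints; proof of Theorem 3.6

### 5.1. Fields that are Markov for convex sets

We first treat the case $Q=TN$. Positivity plays no role here.

**Proposition 5.1.** *Let $(R,N)$ be an exact pair satisfying Assumption 3.2, and let $Q=Q^*=TN$ over $\mathcal A$. Define $r_1,\dots,r_{d-2}$ as in Subsection 3.3. These numbers are finite, and the following hold.*

(a) *For every smooth domain $D$, the form $(N\phi,N\psi)\mapsto\langle\phi,Q\psi\rangle$ has rank $\sum_{p=1}^{d-2}r_p\beta_p(D)$ on $\mathcal S(D)\times\mathcal S(D^e)$.*

(b) *If $r_1=\dots=r_{d-2}=0$, then $Q=N^*PN$ for a differential operator $P$ with smooth coefficients.*

*Proof.* **Step 1: Two complexes.** We extend $\mathsf d_F^{-1}:=N$ and $\mathsf d_F^0:=R$ to a complex $F$ of free modules $F^j=\mathcal A^{n_j}$. For $j\le-2$, the columns of $\mathsf d_F^j$ generate the kernel of $\mathsf d_F^{j+1}$. For $j\ge1$, its rows generate the left kernel of $\mathsf d_F^{j-1}$. By the syzygy theorem and the Quillen–Suslin theorem, $F$ can be chosen bounded. By construction,
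$$H^p(F)=0\quad(p\le0),\qquad H^p(F)=\operatorname{Ext}^p_{\mathcal A}(\operatorname{row}N,\mathcal A)\quad(p\ge1).$$

Let $G$ be the adjoint complex, with $G^j:=\mathcal A^{n_{-1-j}}$ and $\mathsf d_G^j:=(\mathsf d_F^{-2-j})^*$. In particular $\mathsf d_G^{-1}=N^*$, and
$$H^p(G)=0\quad(p\le-1),\qquad H^p(G)=\operatorname{Ext}^p_{\mathcal A}(\operatorname{row}N^*,\mathcal A)\quad(p\ge1).$$
The module $\operatorname{row}N^*$ is the left kernel of $R^*$, so its projective dimension is at most $d-2$. Hence $H^p(G)=0$ for $p\ge d-1$.

By Assumption 3.2, $\operatorname{row}N\cong\mathcal A^{1\times n}/\operatorname{row}R$ is locally free at all but finitely many maximal ideals. At those where it is free, $F$ is exact and hence split exact. Therefore $F$, its dual and $G$ have finite-dimensional cohomology.

**Step 2: A chain map.** Put $\tau^0:=T$ and $\tau^{-1}:=T^*$. Then $\tau^0N=Q=N^*\tau^{-1}$. We extend these maps inductively to a chain map $\tau:F\to G$.

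- For $j\le-1$, the columns of $\tau^j\mathsf d_F^{j-1}$ are cocycles of $G$. Since $H^j(G)=0$, this matrix has the form $\mathsf d_G^{j-1}\tau^{j-1}$.
- For $j\ge0$, the rows of $\mathsf d_G^j\tau^j$ lie in the left kernel of $\mathsf d_F^{j-1}$. So this matrix has the form $\tau^{j+1}\mathsf d_F^j$.

Acting on rows, $(\tau^j)_{j\ge0}$ lifts $\theta$ to the free resolutions of $\operatorname{row}N^*$ and $\operatorname{row}N=M$. Thus $H^p(\tau)$ has rank $r_p<\infty$ for $1\le p\le d-2$, and it vanishes for all other $p$.

**Step 3: Proof of (b).** If all $H^p(\tau)$ vanish, then Lemma A.3 shows that $\tau$ is null-homotopic by differential operators with smooth coefficients. In degree zero this reads $T=N^*P+P_1R$. Hence $Q=TN=N^*PN$.

**Step 4: Proof of (a).** Let $F(D)$ and $G(D)$ be the complexes obtained by letting the operators act on test functions in $D$. The cocycles of degree zero in $F(D)$ form the space $\mathcal S(D)$.

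On $u\in\mathcal S(D)$ and $v=N\psi\in\mathcal S(D^e)$, our form takes the value $\langle Tu,\psi\rangle$. Here $\psi$ ranges over all test functions on $\mathbb R^d$ with $N\psi=0$ near $\overline D$. We claim that $u$ lies in the left kernel if and only if $Tu$ is a coboundary in $G(D)$.

If $Tu=N^*z$ with $z\in\mathcal D(D)^n$, then $\langle Tu,\psi\rangle=\langle z,N\psi\rangle=0$.

Conversely, let $u$ lie in the left kernel, and let $\Phi=\Phi_G$ be the equivalence of Lemma A.3. Then $\Phi^0Tu$ is a tuple of closed forms with compact support in $D$. Let $\gamma$ be a tuple of test forms on $\mathbb R^d$, of the same degrees, with $\mathrm d^*\gamma=0$ near $\overline D$. Since $\Phi^0N^*=\mathrm d\,\Phi^{-1}$, where the superscripts denote degrees, the function $\psi:=(\Phi^0)^*\gamma$ satisfies $N\psi=0$ near $\overline D$. Therefore $\langle\Phi^0Tu,\gamma\rangle=0$.

As $D$ is smooth, every de Rham class of $D$ is represented by a closed form defined near $\overline D$. By Poincaré duality, $\Phi^0Tu$ is exact with compact support in $D$. Differential operators do not enlarge supports, so $\Phi$ induces an isomorphism on compactly supported cohomology. This proves the claim.

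The required rank is thus the rank of $\tau:H^0(F(D))\to H^0(G(D))$. By Lemma A.3, this map is isomorphic to the direct sum over $p$ of
$$H^p(\tau)\otimes\mathrm{id}:H^p(F)\otimes H_c^{d-p}(D)\to H^p(G)\otimes H_c^{d-p}(D).$$
Since $\dim H_c^{d-p}(D)=\beta_p(D)$, assertion (a) follows. ∎

### 5.2. The general case

*Proof of Theorem 3.6.* Construct $F$ from $(R,N)$ as in Step 1 above. Since $Q\,\mathsf d_F^{-2}=0$, the module $M/\operatorname{row}N$ embeds in the cohomology of the dual of $F$. Hence $r_0<\infty$, and $M=\operatorname{row}N'$ is locally free at all but finitely many maximal ideals. So Proposition 5.1 applies to the pair $(R',N')$ and to $Q=(0,I)N'$. It yields the same numbers $r_1,\dots,r_{d-2}$, because $gN'^*\mapsto gN^*$ is an isomorphism of $\operatorname{row}N'^*$ onto $\operatorname{row}N^*$.

Write $V_-:=\mathcal S(D)$ and $V_+:=\mathcal S(D^e)$, and put
$$V_-':=\{u\in V_-:\operatorname{supp}Ju\subset D\},\qquad V_+':=\{v\in V_+:\operatorname{supp}Jv\subset D^e\}.$$
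The map $u\mapsto(u,Ju)$ identifies $V'_\pm$ with the corresponding solution spaces of $R'$. Therefore
$$\operatorname{rk}(V_-',V_+')=\sum_{p=1}^{d-2}r_p\beta_p(D).\tag{5.1}$$

By Alexander duality, $\mathbb R^d\setminus D$ has $\beta_{d-1}(D)$ bounded components and one unbounded component. Let $u=N\phi\in V_-$. By Lemma 2.2(b), near each component the function $Ju=Q\phi$ coincides with a unique element of $\mathcal N:=\mathcal N(\mathbb R^d)$. For the unbounded component this element is zero, by analyticity. We obtain a linear map $V_-\to\mathcal N^{\beta_{d-1}(D)}$ with kernel $V_-'$.

This map is onto. Indeed, take $u=N(\chi\psi)$, where $N\psi=0$ and the cutoff $\chi$ equals one near one bounded component and zero near all other components. The same argument applies to $V_+$ and the components of $\overline D$. Since $\dim\mathcal N=r_0$, we get
$$\dim V_-/V_-'=r_0\,\beta_{d-1}(D),\qquad\dim V_+/V_+'=r_0\,\beta_0(D).\tag{5.2}$$

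If $u\in V_-$ is orthogonal to $N\mathcal D(D^e)^k\subseteq V_+'$, then $Ju=0$ on $D^e$, and analyticity gives $u\in V_-'$. Likewise, any $v\in V_+$ orthogonal to $V_-'$ lies in $V_+'$. Computing ranks as codimensions of kernels, we find
$$\begin{aligned}\operatorname{rk}(V_-,V_+)&=\dim V_-/V_-'+\operatorname{rk}(V_-',V_+)\\&=\dim V_-/V_-'+\dim V_+/V_+'+\operatorname{rk}(V_-',V_+').\end{aligned}$$
Now apply (5.1), (5.2) and Theorem 3.5(c). ∎

*Proof of Corollary 3.7.* Clearly (i) implies (ii). Theorems 3.5(b) and 3.6 show that (ii) implies (iii), and Theorem 3.5(c) shows that (iv) implies (i).

Assume (iii). Since $r_0=0$, we have $Q=TN$, and Proposition 5.1(b) gives $Q=N^*PN$ with $P=\sum_{|\alpha|\le m}c_\alpha(x)\partial^\alpha$ and smooth $c_\alpha$. By the Leibniz rule, this identity is a finite system $B(\partial)c=c'$ for the coefficients, where $B$ is a matrix over $\mathcal A$ and $c'$ is constant. As the system has a smooth solution, $gB=0$ implies $gc'=0$.

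The $\mathcal A$-module $\mathbb R[x_1,\dots,x_d]$ is injective, being Macaulay's module of inverse polynomials [19]. So the system has a polynomial solution, which gives (iv). ∎

## 6. Examples

### 6.1. Fields derived from Markov fields

**Example 6.1.** Let $m(\xi):=(\kappa^2+|\xi|^2)^{-\alpha}$ with $\kappa>0$ and $\alpha\in\mathbb N$. This is the spectral density of a Markov Matérn field $Z$. Three natural constrained versions of $Z$ behave differently.

(a) For $X=\nabla Z$ we have $N=\nabla$ and $Q=(\kappa^2-\Delta)^\alpha$. Then $r_0=1$, and $\operatorname{row}N^*$ is free. Hence $\delta(D)=\beta_0(D)+\beta_{d-1}(D)$. The field is weakly Markov for all half-spaces and for no smooth domain.

(b) Let $d=3$ and let $X$ be the curl of three independent copies of $Z$. Then $q=m^{-1}(I-\xi\xi^\top/|\xi|^2)$ is not a polynomial, so $\delta(D)=\infty$.

(c) The solenoidal field with $f=m\,(I-\xi\xi^\top/|\xi|^2)$ is weakly Markov for all bounded open sets, with $P=(\kappa^2-\Delta)^\alpha$.

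**Example 6.2.** Let $X$ be the Hessian of the massless free field. Thus $N$ is the column $(\partial_i\partial_j)_{i,j}$, $f=|\xi|^{-2}\hat N\hat N^*$ and $Q=-\Delta$. Since $Q\in\operatorname{row}N$ and $\operatorname{row}N^*$ is free, all $r_p$ vanish, and $X$ is weakly Markov for all bounded open sets. However, $P$ cannot have constant coefficients, since the symbol of $N^*PN$ would then vanish to fourth order at zero.

### 6.2. An isotropic field that is Markov for balls but not for tori

The next construction is suggested by the existence of nontrivial positive definite quadratic bundles on the projective plane [12].

**Example 6.3.** *There is an isotropic, mean-square continuous, $\mathbb R^8$-valued Gaussian field on $\mathbb R^3$ with rational spectral density and exponentially decaying covariance which is weakly Markov for all half-spaces and all bounded convex open sets, and which satisfies*
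$$\delta(D)=26\,\beta_1(D)\quad\text{for every smooth domain }D.$$

Let $V_j$ be the space of real harmonic polynomials in $y\in\mathbb R^3$ that are homogeneous of degree $j$, with a rotation invariant inner product. Let $\ell(\xi)$ be the generator of rotations about $\xi$, acting on $V_3$. It is linear in $\xi$ and has the simple eigenvalues $im|\xi|$, $m=-3,\dots,3$. Its kernel is spanned by
$$w(\xi):=c\,\big(5(\xi\cdot y)^3-3|\xi|^2|y|^2\,\xi\cdot y\big),$$
where we choose $c$ so that $\|w(\xi)\|=2|\xi|^3$. Define $S=S^*$ over $\mathcal A$, acting on $V_3\oplus\mathbb R$, and the density $f$ by
$$\hat S:=\begin{pmatrix}(\ell^2+|\xi|^2)(\ell^2+4|\xi|^2)&iw\\-iw^\top&|\xi|^2\end{pmatrix},\qquad f:=(1+|\xi|^2)^{-4}\hat S .$$

The upper left block has the eigenvalues $40|\xi|^4$ for $m=\pm3$, $4|\xi|^4$ for $m=0$, and zero otherwise. So for real $\xi\ne0$ the matrix $\hat S$ is positive semidefinite of rank three. Its range is spanned by $(iw,|\xi|^2)$ and the eigenvectors with $m=\pm3$. The density $f$ is isotropic and integrable. The covariance consists of derivatives of a Matérn kernel, so it decays exponentially.

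*The rank of $\hat S$ is three at every complex $\zeta\ne0$.* It is at most three, since all larger minors vanish identically. If $\zeta\cdot\zeta\ne0$, the eigenvalue computation above still applies. If $\zeta\cdot\zeta=0$, then $\ell(\zeta)$ represents a nonzero nilpotent element of $\mathfrak{sl}_2(\mathbb C)$ in the irreducible representation of dimension seven. It is thus a single Jordan block, and $\ell(\zeta)^4$ has rank three.

*The constraint.* Direct differentiation gives $\xi\cdot\nabla_yw=|\xi|^2z$, where $z:=c\,(9(\xi\cdot y)^2-3|\xi|^2|y|^2)$. Define $R$, with values in $V_2$, by
$$\hat R(\xi)(\sigma,\lambda):=i\,\xi\cdot\nabla_y\sigma+\lambda z(\xi).$$
This map annihilates $(iw,|\xi|^2)$. It also annihilates the eigenvectors with $m=\pm3$, because these weights do not occur in $V_2$. Hence $RS=0$.

For complex $\zeta\ne0$, the map $\zeta\cdot\nabla_y$ is the transpose of multiplication by $\zeta\cdot y$ in the integral domain $\mathbb C[y]/(y\cdot y)$. It is therefore onto, and $\hat R(\zeta)$ has rank five.

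*Exactness.* Consider the graded complex
$$0\to\mathcal A(-6)^5\xrightarrow{R^*}\mathcal A(-5)^7\oplus\mathcal A(-4)\xrightarrow{S}\mathcal A(-1)^7\oplus\mathcal A(-2)\xrightarrow{R}\mathcal A^5 .$$
By the Buchsbaum–Eisenbud criterion [4], such a complex is exact if consecutive ranks add up to the rank of the module between them, and the ideal of largest nonzero minors of the $j$th map from the right has grade at least $j$. Here the ranks are $5,3,5$. All three ideals have grade three, since they vanish only at the origin.

So $(R,S)$ is an exact pair, and we may take $N=S$. Moreover, $\operatorname{Ext}^1_{\mathcal A}(\operatorname{row}S,\mathcal A)=\operatorname{coker}R$ has the Hilbert series
$$\frac{5-7t-t^2+t^4+7t^5-5t^6}{(1-t)^3}=5+8t+8t^2+5t^3 .$$

Finally, $q=\hat Sf^+\hat S$ gives $Q=(1-\Delta)^4S$, so $r_0=0$. The map $\theta$ is multiplication by $(1-\Delta)^4$. It acts invertibly on $\operatorname{coker}R$, where $\Delta$ is nilpotent. Thus $r_1=5+8+8+5=26$, and the claims follow from Theorems 3.5 and 3.6.

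### 6.3. The role of the rank condition

**Example 6.4.** Let $d=3$ and $A_\pm:=\partial_1^2\pm\partial_2^2$. Define $X_\pm$ by $f_\pm:=\hat N_\pm\hat Q^{-1}\hat N_\pm^*$, where
$$N_\pm\phi:=\big(A_\pm\phi_1,\ (\partial_3+1)\phi_1,\ A_\pm\phi_2,\ (\partial_3-1)\phi_2\big),\qquad Q:=\begin{pmatrix}2-2\partial_3^2&1-\partial_3\\1+\partial_3&2-2\partial_3^2\end{pmatrix}.$$
The matrix $\hat Q$ is positive definite. By coprimality, $N_\pm$ belongs to an exact pair, and $q=\hat Q$. *We show that $X_+$ satisfies (i) but not (iv) of Corollary 3.7.*

Let $N_\pm\phi$ and $N_\pm\psi$ have disjoint supports. The diagonal entries of $Q$ then contribute nothing to $\langle\phi,Q\psi\rangle$. With $g:=e^{x_3}\phi_1$ and $h:=e^{-x_3}\psi_2$, one off-diagonal term is
$$I(g,h):=\int h\,\partial_3g\,dx.$$
The other arises by exchanging $\phi$ and $\psi$. The supports $K_g$ of $(A_\pm g,\partial_3g)$ and $K_h$ of $(A_\pm h,\partial_3h)$ are disjoint.

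*The field $X_+$.* Choose a smooth domain $U\supset K_g$ with $\overline U\cap K_h=\emptyset$. Then $I(g,h)=\int_{\partial U}gh\,n_3$, where $n$ is the outer normal. Each component $\Sigma$ of $\partial U$ bounds a smooth domain $B$ with connected complement.

We use Ehrenpreis' argument for the Hartogs phenomenon. By Theorem 2.1, $\mathbf 1_B(A_+g,\partial_3g)=(A_+g_0,\partial_3g_0)$ for some $g_0\in\mathcal D(\mathbb R^3)$. The function $g_0$ is harmonic near $\mathbb R^3\setminus B$, so it vanishes there. Thus $g-g_0$ equals $g$ near $\Sigma$, and $\partial_3(g-g_0)=0$ in $B$.

Modifying $h$ in the same way, we get $\int_\Sigma gh\,n_3=0$ from the divergence theorem. Hence $I(g,h)=0$. By Theorem 3.5(c), $X_+$ is weakly Markov for every bounded open set.

*The field $X_-$.* In the coordinates $s=x_1+x_2$ and $t=x_1-x_2$ we have $A_-=4\partial_s\partial_t$. Let $\eta\in\mathcal D((-1,1))$ have nonzero integral, and let $\chi\in\mathcal D((-3,3))$ equal one on $[-2,2]$. Put
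$$g:=\eta(t)\chi(s)\chi(x_3),\qquad h:=\eta(s)\chi(t)\chi(x_3-3),\qquad\phi_2=\psi_1=0.$$
A point of $K_g\cap K_h$ would have $|s|,|t|<1$ and $|x_3|,|x_3-3|\in[2,3]$, which is impossible. Yet $I(g,h)$ is a nonzero multiple of $\int\chi'(x_3)\chi(x_3-3)\,dx_3=-1$. So $X_-$ fails (i), and $Q$ is not of the form $N_-^*PN_-$ with a differential operator $P$.

*Conclusion.* Suppose that $Q=N_+^*PN_+$ with polynomial coefficients. The substitution $\partial_2\mapsto i\partial_2$, $x_2\mapsto-ix_2$ is an automorphism of the complex Weyl algebra. It fixes $Q$ and maps $N_+,N_+^*$ to $N_-,N_-^*$. Applying it and taking real parts contradicts the previous paragraph.

## Appendix A. Auxiliary results

### A.1. Denominators of positive rational matrices

**Lemma A.1.** *Let $q$ be a rational matrix that is positive semidefinite on $\mathbb R^d$, with $q(-\xi)=\overline{q(\xi)}$. Write $q=Y/s$, where $s$ is a least common denominator. Then $s$ can be chosen real, nonnegative and even, and $|\nabla s|^2/s$ is polynomially bounded.*

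*Proof.* Since $q$ is Hermitian, $\bar s$ is also a least common denominator, so we may take $s$ real. The closures of $\{s>0\}$ and $\{s<0\}$ cover $\mathbb R^d$. On their intersection $s=0$, and $Y$ is both positive and negative semidefinite, so $Y=0$.

The common zeros of $s$ and $Y$ form an algebraic set of codimension at least two, whose complement in $\mathbb R^d$ is connected. Hence $s$ has only one sign, say $s\ge0$. As $s(-\xi)=\pm s(\xi)$, it is even.

The last claim is Glaeser's inequality [6]. Choose a polynomial $p>0$ with $|\partial_js|\le2p$ and
$$0\le s(\xi+he_j)\le s(\xi)+h\,\partial_js(\xi)+h^2p(\xi),\qquad|h|\le1.$$
Taking $h=-\partial_js/(2p)$ gives $(\partial_js)^2\le4ps$. ∎

### A.2. Facts regarding Assumption 3.2

**Lemma A.2.** *Assumption 3.2 holds if $d=2$ or if $X$ is isotropic.*

*Proof.* Let $Z\subset\mathbb C^d$ be the algebraic set where the rank of $R$ is not maximal. It is the locus where the complexification of $\operatorname{row}N$ is not locally free. This module is torsion-free, hence free at all primes of height one. So $Z$ has codimension at least two, which settles the case $d=2$.

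If $X$ is isotropic, the rows of $R(g\partial)\rho_g$ lie in $\operatorname{row}R$ for every $g\in SO(d)$. Hence $Z$ is invariant under $SO(d)$ and under its Zariski closure $SO(d,\mathbb C)$. All nonzero orbits of this group have dimension $d-1$, so $Z\subseteq\{0\}$. ∎

### A.3. Complexes with finite-dimensional cohomology

Let $\mathcal W$ be the ring of finite-order differential operators on $\mathbb R^d$ with real smooth coefficients. Let $(\Omega,\mathrm d)$ be the de Rham complex, regarded as a complex of free $\mathcal A$-modules. It is a Koszul complex, and its only cohomology is $\mathbb R=\mathcal A/(\partial_1,\dots,\partial_d)$ in degree $d$.

**Lemma A.3.** *For each bounded complex $F$ of finitely generated free $\mathcal A$-modules with finite-dimensional cohomology, set*
$$C(F)^j:=\bigoplus_pH^p(F)\otimes_{\mathbb R}\Omega^{j+d-p},$$
*with differential $\mathrm{id}\otimes\mathrm d$. There are homotopy equivalences $\Phi_F:F\to C(F)$ such that, for every chain map $\tau:F\to G$ over $\mathcal A$, the maps $\Phi_G\tau$ and $\big(\bigoplus_pH^p(\tau)\otimes\mathrm{id}\big)\Phi_F$ are homotopic. The equivalences, their homotopy inverses and all homotopies are matrices over $\mathcal W$.*

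*Proof.* Writing operators as $\sum\partial^\alpha\circ c_\alpha$ shows that $\mathcal W=\mathcal A\otimes_{\mathbb R}C^\infty(\mathbb R^d)$ is a free left $\mathcal A$-module. Hence $F\otimes_{\mathcal A}\mathcal W$ is a complex of free right $\mathcal W$-modules with cohomology $H^p(F)\otimes_{\mathcal A}\mathcal W$.

Let $L$ be a finite-dimensional $\mathcal A$-module. Then $L\otimes_{\mathcal A}\mathcal W$ is the space of smooth $L$-valued functions $h$, with the right action $h\cdot\partial_i=\partial_{L,i}h-\partial h/\partial x_i$. Put $\mathcal O:=\mathbb R\otimes_{\mathcal A}\mathcal W$. The map $h\mapsto e^{-x\cdot\partial_L}h$ is an isomorphism of right $\mathcal W$-modules
$$L\otimes_{\mathcal A}\mathcal W\cong L\otimes_{\mathbb R}\mathcal O,\tag{A.1}$$
and it is natural in $L$. Moreover,
$$\operatorname{Ext}^j_{\mathcal W}(\mathcal O,\mathcal O)=\operatorname{Ext}^j_{\mathcal A}(\mathbb R,\mathcal O)\cong H^j_{\mathrm{dR}}(\mathbb R^d)=0,\qquad j>0 .$$

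Let $K,K'$ be bounded complexes of free right $\mathcal W$-modules whose cohomology modules are finite sums of copies of $\mathcal O$. The hyper-Ext spectral sequence
$$\prod_p\operatorname{Ext}^j_{\mathcal W}(H^pK,H^{p+m}K')\Rightarrow H^{j+m}\operatorname{Hom}_{\mathcal W}(K,K')$$
is then concentrated in $j=0$. So taking cohomology is a bijection from homotopy classes of chain maps $K\to K'$ onto $\prod_p\operatorname{Hom}_{\mathcal W}(H^pK,H^pK')$.

By (A.1), the complexes $F\otimes\mathcal W$ and $C(F)\otimes\mathcal W$ have isomorphic cohomology. This isomorphism and its inverse lift to $\Phi_F$ and a homotopy inverse. By naturality of (A.1), the two maps in the statement agree on cohomology, so they are homotopic. ∎
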